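# Right-angled Artin groups in asymptotic cones of Hamiltonian diffeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Σ be a closed surface of positive genus and N any closed symplectic manifold. We show that the right-angled Artin group of the curve graph of Σ, and hence the free group F₂, embeds in every asymptotic cone of Ham(Σ×N) with Hofer's metric. This includes the torus, the last closed surface for which no free subgroup was known. We also show that every countable right-angled Artin group embeds in every asymptotic cone of Ham(𝕋⁶×N).

## 1. Introduction

All manifolds are connected. Write ‖·‖ for the Hofer norm, and fix an arbitrary non-principal ultrafilter 𝒰 on ℕ. For a closed symplectic manifold Z, the asymptotic cone of Ham(Z) is the group

$$\mathrm{Cone}(Z)=\{(\varphi_k):\|\varphi_k\|=O(k)\}\,/\,\{(\varphi_k):\lim\nolimits_{\mathcal U}\|\varphi_k\|/k=0\}.$$

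### Previous results

An embedding F₂ → Cone(Z) was known in the following cases.

- Z = Σ×N, where Σ has genus at least 4 and N is symplectically aspherical (Alvarez-Gavela et al. [1]). Chor [2] treated genus 2 and 3.
- Z is symplectically aspherical and contains two Lagrangian tori meeting transversally in one point, such that ℤⁿ∗ℤⁿ injects in π₁(Z) and an atoroidality condition holds (Wang [3]). Wang also allows aspherical factors, and a unique normal form condition in place of injectivity.
- Z = S² (Polterovich–Shelukhin [4]). Here F₂, with its conjugation-invariant word norm, even has a bi-Lipschitz embedding in Ham(S²).

Abelian subgroups go back to Py [5] and Usher [6]. On the torus, Khanevsky found commutators of large norm [7] and maps far from autonomous ones [8]. To my knowledge no nonabelian free subgroup of Cone(𝕋²) was known; compare the historical comments in [4]. The proofs in [1, 2, 3] separate periodic orbits by their homotopy classes in a highly nonabelian fundamental group.

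### New results

For a simple graph G, let A(G) be the right-angled Artin group with one generator x_v for each vertex, where x_u and x_v commute when u and v are **not** adjacent. Let A_ℝ(G) ⊃ A(G) be defined in the same way, with a one-parameter group {x_v^t : t∈ℝ} at each vertex. If G has an edge, A_ℝ(G) contains ℝ∗ℝ, and hence a free group of rank continuum.

Throughout, N is an **arbitrary** closed symplectic manifold, possibly a point.

**Theorem A.** Let Σ be a closed symplectic surface of genus at least 1. Let G_Σ be the graph of isotopy classes of essential simple closed curves, two classes being adjacent when they cannot be made disjoint. Then A_ℝ(G_Σ) embeds in Cone(Σ×N). In particular, F₂ does.

This improves the main theorem of [1] in the genus, in the factor N and in the group. Together with [4], it shows that F₂ embeds in Cone(Σ) for every closed symplectic surface.

**Theorem B.** Every countable right-angled Artin group embeds in Cone(𝕋⁶×N), where 𝕋⁶ = ℝ⁶/ℤ⁶ has the standard form.

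For example, by Agol's theorem [9], the single group Cone(𝕋⁶) contains a finite-index subgroup of the fundamental group of every closed hyperbolic 3-manifold.

Theorem A follows from a general criterion. Let M²ⁿ be closed and symplectically aspherical, meaning that ω and c₁ vanish on π₂(M). A *lift* of a submanifold is a component of its preimage in the universal cover.

- A closed Lagrangian L ⊂ M is *admissible* if π₁(L) → π₁(M) is injective and L is equipped with a metric of nonpositive sectional curvature.
- Two lifts of admissible Lagrangians *cross* if their intersection is compact and their intersection number is nonzero. Two admissible Lagrangians *cross* if some lifts do.
- A *twisting Hamiltonian* for L is a function on M that equals |p|²/2 + const on some Weinstein neighbourhood of L.

**Theorem C.** Let G be a graph without isolated vertices. For each vertex v, let L_v ⊂ M be admissible, with twisting Hamiltonian H_v. Suppose that L_u and L_v cross when u, v are adjacent, and that H_u and H_v have disjoint supports when u ≠ v are not adjacent. Then

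$$\Phi: A_{\mathbb R}(G)\to \mathrm{Cone}(M\times N),\qquad x_v^t\mapsto\big[(\varphi_{H_v}^{kt}\times \mathrm{id}_N)_k\big]$$

is an injective homomorphism.

When G is a single edge, this contains the closed case of [3, Theorem 1.3]. It needs neither the free product nor atoroidality, and the Lagrangians need not be tori. It applies, for instance, to every standard 𝕋²ⁿ. We do not claim a bi-Lipschitz estimate like the one proved for S² in [4].

### Method

The maps are egg-beaters, as in [1, 3, 10]. The new ingredient is a lower bound that does not require finding their periodic orbits. We fold the Floer complex of a product of r maps into a Lagrangian Floer complex in 2r copies of M, as in the theory of quilts [11]. In the universal cover, a neighbourhood of a crossing then opens up into a large symplectic box. The monotonicity lemma, used as by Barraud and Cornea [12], shows that leaving the box costs a lot of energy.

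Theorem A is an analogue of Koberda's theorem on powers of Dehn twists [13]. Kapovich [14] embedded right-angled Artin groups in Ham as abstract groups, which does not give an embedding in the cone.

Besides standard Floer theory in the absence of bubbling [15, 16, 17], we use Usher's boundary depth β over ℚ. By [6, Theorem 1.4], on all closed symplectic manifolds β is 1-Lipschitz for Hofer's metric, β(id) = 0, and β(φ×ψ) ≥ max{β(φ), β(ψ)}. Hence

$$\|\varphi\times\mathrm{id}_N\|\ge\beta(\varphi).\tag{1}$$

For nondegenerate φ, every finite bar in the Floer barcode has length at most β(φ) [18].

## 2. A lower bound for the norm of a product

Let Π be the deck group of M̃ → M, and put b = dim H_*(M;ℚ).

**Lemma 1.** Let A, B be closed submanifolds of a closed Riemannian manifold. There is ε > 0 such that, for all lifts Ã and B̃, every point within distance ε of both is within distance 1 of Ã∩B̃.

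*Proof.* Otherwise take counterexamples (z_i, Ã_i, B̃_i) with ε → 0. After applying deck transformations and passing to a subsequence, z_i → z. Only finitely many lifts meet a compact set, so we may assume that Ã_i and B̃_i are constant. Then z lies in their intersection, a contradiction. ∎

Let f₁,…,f_r ∈ Ham(M), with chosen Hamiltonian isotopies. These determine lifts f̃_j to M̃ that commute with Π. Put

$$X=\big((\widetilde M,-\omega)\times(\widetilde M,\omega)\big)^r,$$

with coordinates (z₁,z₁′,…,z_r,z_r′) and indices mod r. Consider the Lagrangians

$$\Gamma=\{z_j'=\tilde f_j(z_j)\ \text{for all } j\},\qquad D=\{z_j'=z_{j+1}\ \text{for all } j\}.$$

Both are diffeomorphic to M̃ʳ and invariant under the diagonal action of Π.

For y ∈ (ℝⁿ)²ʳ, let |y| be the maximum of the Euclidean norms of its 2r blocks. A *box of size Rρ* is a symplectic embedding

$$\iota:\{(y,\xi)\in T^*(\mathbb R^n)^{2r}: |y|\le 3R,\ |\xi|\le\rho\}\to X$$

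with the following properties.

- **(B1)** ι⁻¹(Γ) = {ξ = 0}.
- **(B2)** ι⁻¹(D) ⊂ {|y| < R}.
- **(B3)** The intersection number of ι({ξ = 0}) with D is nonzero.

**Proposition 2.** Suppose there are b+1 boxes of size E such that the translates γ·im(ι_i), for γ∈Π and 0 ≤ i ≤ b, are pairwise disjoint. Then φ = f_r⋯f₁ satisfies ‖φ×id_N‖ ≥ πE/4.

*Proof.* By (1) it suffices to prove β(φ) ≥ πE/4.

We may assume that φ is nondegenerate. Indeed, replace f_r by θf_r for a C^∞-small Hamiltonian diffeomorphism θ, and compose the boxes with the lift of θ in the last coordinate. The hypotheses persist, and β changes arbitrarily little.

**Step 1: folding.** Put Y = X/Π, Γ̄ = Γ/Π and D̄ = D/Π. The boxes embed disjointly in Y. The intersection Γ̄∩D̄ is finite and transverse, and corresponds to the contractible 1-periodic orbits of φ.

Let u = (u₁,u₁′,…,u_r,u_r′): ℝ×[0,1] → X be a strip with u(s,0) ∈ Γ and u(s,1) ∈ D. Put F_j = f̃_j⋯f̃₁ and F₀ = id. The formulas

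$$v(s,2j-1-t)=F_{j-1}^{-1}u_j(s,t),\qquad v(s,2j-1+t)=F_j^{-1}u_j'(s,t)$$

define a map v: ℝ×[0,2r] → M̃ with v(s,0) = F_r v(s,2r). This is the usual fixed point description of a lifted Floer cylinder for φ.

Through these formulas, a regular Floer datum for φ defines a t-dependent product almost complex structure J⁰ on Y, lifted from M²ʳ. The J⁰-holomorphic strips for (Γ̄, D̄) correspond to the Floer cylinders between contractible orbits. The correspondence preserves energy, index and regularity.

Let Λ₀ be the ring of series Σ a_i T^{e_i} with a_i∈ℚ and 0 ≤ e_i → ∞. Let C(J⁰) be the free Λ₀-module on Γ̄∩D̄, with differential ∂ counting rigid strips with weights ±T^{area}. It is ℤ/2-graded by the signs of the intersection points, and ∂ is odd.

Every matrix over the valuation ring Λ₀ has a Smith normal form, with nonzero entries T^e. Call these numbers e its *exponents*. The normal form for filtered complexes [18] shows that the exponents of ∂ are the lengths of the finite bars of φ in the contractible class. Also, the Floer homology has rank b. With d = #(Γ̄∩D̄), we get:

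$$\text{all exponents of }\partial\text{ are at most }\beta(\varphi),\qquad 2\operatorname{rank}\partial=d-b.\tag{2}$$

**Step 2: changing J.** We claim that (2) holds for every regular compatible family J = (J_t) on Y that equals J⁰ outside a compact set. Since Y is noncompact, we first check compactness of the moduli spaces.

The triple (Y, Γ̄, D̄) has bounded geometry. The form vanishes on spheres. It also vanishes on discs with boundary on Γ̄ or D̄, because Γ and D are simply connected. So there is no bubbling, and strips of bounded area have uniformly bounded gradient.

Apply Lemma 1 to the covering X → M²ʳ. If the path u(s,·) has length less than ε, it lies within bounded distance of the finite set Γ̄∩D̄. The remaining values of s form a set of measure O(area/ε²). Hence strips of bounded area stay in a fixed compact set. The same argument applies to continuation strips and their homotopies.

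For signs, use the coherent orientations of Hamiltonian Floer theory [16]. They are defined over all cylinders with the given ends, holomorphic or not. They transfer from J⁰ to J, compatibly with gluing, because the space of compatible almost complex structures is contractible.

Thus C(J) is defined. Continuation strips have nonnegative area, since only the almost complex structure varies. The usual continuation maps therefore give a chain homotopy equivalence C(J) ≃ C(J⁰) over Λ₀. The positive exponents e are determined by the torsion ⊕Λ₀/T^e of the homology. This proves the claim.

**Step 3: leaving a box is expensive.** After a rescaling (y,ξ) ↦ (cy, ξ/c), assume R = ρ = √E. Choose J to be the standard complex structure on each shell ι_i({R ≤ |y| ≤ 3R}). The shells miss D̄. So we can make J regular by perturbing it only near Γ̄∩D̄, away from the shells [17].

Suppose a strip has exactly one end in a given box. By (B1) and (B2), its boundary on Γ̄ passes through a point (y,0) of that box with |y| = 2R. The open Euclidean ball of radius R about this point lies in the shell. The part of the strip in this ball is a proper holomorphic curve through the centre, with boundary on {ξ = 0}. By Schwarz reflection and Lelong's inequality, its area is at least

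$$a:=\pi R^2/2=\pi E/2.$$

Consequently ∂ is block diagonal modulo T^a. There is one block for the generators in each box, and one for the remaining generators.

**Step 4: counting.** For a matrix A over Λ₀, let κ(A) be the number of its exponents smaller than a/2. This number is additive under block sums and depends only on A mod T^{a/2}.

Suppose that AB ≡ 0 mod T^a and that A has q columns. Then

$$\kappa(A)+\kappa(B)\le q.$$

Indeed, once B is in Smith form, κ(B) columns of A are divisible by T^{a/2}.

Consider a diagonal block ∂′ with d₀ even and d₁ odd generators. It squares to zero mod T^a. Applying the inequality to its two components, in both orders, gives

$$2\kappa(\partial')\le2\min(d_0,d_1)=d_0+d_1-|d_0-d_1|.$$

By (B3), d₀ ≠ d₁ for each of the b+1 boxes. Summing over the blocks and using (2),

$$2\kappa(\partial)\le d-(b+1)<2\operatorname{rank}\partial .$$

So ∂ has an exponent at least a/2 = πE/4, and (2) finishes the proof. ∎

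## 3. Boxes from twists

### The embedding

Fix Weinstein neighbourhoods U = {|p| ≤ δ} of the admissible Lagrangians under consideration. Our signs are such that |p|²/2 generates the geodesic flow. A *t-twist along L*, for t ≠ 0, is the time-one map of a possibly time-dependent Hamiltonian that equals t|p|²/2 + const on U. Nothing is assumed outside U. The inverse of a t-twist is a (−t)-twist.

Suppose f_j is a t_j-twist along L_j, for 1 ≤ j ≤ r. Choose lifts P_j and base points o_j ∈ P_j. Let Ũ_j ⊃ P_j be the corresponding lift of the neighbourhood; we call it the *tube* of P_j. Distinct lifts of one Lagrangian have disjoint tubes.

Each P_j is a Hadamard manifold, so normal coordinates at o_j identify it with ℝⁿ. The exponential map does not decrease lengths of vectors. Hence the Riemannian norm of a covector is at most its Euclidean norm in these coordinates.

The smooth function S_j(y,y′) = dist(y,y′)²/(2t_j) is a generating function for the time-t_j geodesic flow on T\*P_j. Define ι by

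$$z_j=(y_j,\,-\partial_{y}S_j(y_j,y_j')-\xi_j),\qquad z_j'=(y_j',\,\partial_{y'}S_j(y_j,y_j')+\xi_j').\tag{3}$$

For |y| ≤ 3R, both partial differentials of S_j have Riemannian norm at most 6R/|t_j|. Assume that

$$R\le\tfrac{\delta}{12}\min_j|t_j|,\qquad \rho\le\tfrac\delta2.\tag{4}$$

Then ι is an embedding into ∏(Ũ_j×Ũ_j) ⊂ X. It is symplectic because

$$-p_j\,dy_j+p_j'\,dy_j'=dS_j+\xi_j\,dy_j+\xi_j'\,dy_j'.$$

It satisfies (B1) because two points of P_j are joined by a unique geodesic.

### Many disjoint copies

We apply this to commutators. Let g = g_m⋯g₁, where m ≥ 1 and g_j is a t_j-twist along L_j. Let h be a t_\*-twist along L_\*. Put r = 2m+2 and

$$(f_1,\dots,f_r)=(g_1,\dots,g_m,\,h,\,g_m^{-1},\dots,g_1^{-1},\,h^{-1}).\tag{5}$$

The product f_r⋯f₁ is [h,g] := h⁻¹g⁻¹hg. Extend the notation L_j, t_j to all 1 ≤ j ≤ r according to (5). Suppose the lifts are chosen so that

$$P_{m+1+i}=P_{m+1-i}\ \ (1\le i\le m),\qquad P_{m+1}\text{ crosses }P_m,\qquad P_r\text{ crosses }P_1.\tag{6}$$

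The stabilizer of P_j in Π is isomorphic to π₁(L_j), which is infinite and torsion-free. The common stabilizer of two crossing lifts preserves a nonempty compact set. It is therefore finite, and hence trivial.

Choose distinct γ₀,…,γ_b in the stabilizer of P_m. Let ι_i be the embedding (3) with P_{m+1} and its base point translated by γ_i. These new choices still satisfy (6).

Suppose that γ·im(ι_i) meets im(ι_{i′}). Comparing tubes shows that γ stabilizes P₁ and P_r, so γ = 1. Then γ_iP_{m+1} = γ_{i′}P_{m+1}, so i = i′. Proposition 2 now gives:

**Lemma 3.** If (4) and (6) hold and ι₀,…,ι_b satisfy (B2) and (B3), then ‖[h,g]×id_N‖ ≥ πRρ/4.

### Crossing Lagrangians

**Proposition 4.** Suppose that consecutive members of L_\*, L₁,…,L_m, L_\* cross. Let δ be sufficiently small, depending only on the set of Lagrangians that occur and their Weinstein charts. If t = min_j |t_j| is sufficiently large, then

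$$\|[h,g]\times\mathrm{id}_N\|\ge\frac{\pi\delta^2}{96}\,t .$$

*Proof.* Choose the lifts successively so that (6) holds and P_j crosses P_{j+1} for every j mod r. This stays true after translating P_{m+1} by γ_i. By Lemma 1, for small δ all the sets Ũ_j∩Ũ_{j+1} are compact. Take R = δt/12 and ρ = δ/2.

At a point of D ∩ ∏(Ũ_j×Ũ_j), we have z_j′ = z_{j+1} ∈ Ũ_j∩Ũ_{j+1} for all j. Thus |y| is bounded by a constant independent of the t_j. This gives (B2) for large t.

For (B3), deform ι({ξ=0}) by multiplying all momenta by σ ∈ [0,1]. The deformation stays in ∏(Ũ_j×Ũ_j), so its intersections with D stay in {|y| < R}. The intersection number is therefore that of ∏(P_j×P_j) with D. When the coordinates are grouped in pairs (z_j′, z_{j+1}), D becomes a product of diagonals. So this number is

$$\pm\prod_{j} (P_j\cdot P_{j+1})\ne0 .$$

Now apply Lemma 3. ∎

## 4. Proofs of Theorems C and A

A *v-block* is an element x_v^c a, where c ≠ 0 and a is a word in generators whose vertices are distinct from v and not adjacent to v. A *chain* is a product g_m⋯g₁, with m ≥ 1, in which g_j is a v_j-block and v_j is adjacent to v_{j+1} for j < m.

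**Lemma 5.**

(a) Every nontrivial element of A(G), or of A_ℝ(G), is a chain in that group.

(b) If G has no isolated vertices, every nontrivial normal subgroup K of A_ℝ(G) contains an element [x_z, g], where g is a chain and z is adjacent to both v₁ and v_m.

*Proof.* (a) Write the element as a product of as few syllables x_v^c as possible, and read it from right to left. Call two syllables *dependent* if their vertices are equal or adjacent. Choose a longest subsequence s₁,…,s_m in which consecutive terms are dependent. By maximality, the syllables before s₁ are independent of s₁, and those after s_m are independent of s_m.

Among the syllables between s_j and s_{j+1}, mark those that can be reached from s_j by a subsequence with dependent consecutive terms. By maximality, marked syllables are independent of s_{j+1}. An unmarked syllable is independent of s_j and of every marked syllable preceding it. So we may move the unmarked syllables next to s_j, leaving the marked ones next to s_{j+1}.

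This writes the element as a product of blocks. If v_j = v_{j+1}, then s_j and s_{j+1} commute with everything between them and can be merged, contradicting minimality. Hence v_j and v_{j+1} are adjacent.

(b) Choose 1 ≠ w ∈ K with as few syllables as possible. If its syllables are pairwise independent, then w is a v-block. Take g = w and any z adjacent to v.

Otherwise read w cyclically, and choose a longest cyclic subsequence in which cyclically consecutive terms are dependent. It has at least two terms. The argument of (a) writes a conjugate of w as g g₀, where g is a chain, g₀ is a z-block, and z is adjacent to v₁ and v_m. Modulo K we have g = g₀⁻¹, which commutes with x_z. So [x_z,g] ∈ K. ∎

**Proof of Theorem C.** Flows with disjoint supports commute. Hence x_v^t ↦ φ_{H_v}^{kt} defines a homomorphism Φ_k: A_ℝ(G) → Ham(M). Clearly ‖Φ_k(w)‖ = O(k) for each w, so Φ is a well-defined homomorphism.

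If its kernel is nontrivial, it contains an element [x_z,g] as in Lemma 5(b). Take δ small enough for Proposition 4, and so that the finitely many Hamiltonians involved are quadratic on their δ-neighbourhoods. By disjointness of supports, Φ_k sends each block x_v^c a of g to a kc-twist along L_v. Proposition 4 then bounds ‖Φ_k([x_z,g])×id_N‖ below by a positive multiple of k, for all large k. This is a contradiction. ∎

**Proof of Theorem A.** Choose a flat or hyperbolic metric on Σ, and a geodesic L_v in each isotopy class. Each L_v is admissible. Two distinct such geodesics that intersect have lifts meeting transversally in exactly one point, so they cross. The graph G_Σ has no isolated vertices.

On the torus, G_Σ is complete and any twisting Hamiltonians will do. In higher genus, choose H_v supported in the standard collar of L_v. By the collar lemma, disjoint simple closed geodesics have disjoint standard collars. Theorem C applies. ∎

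**Remark.** The quantitative bound of [1] also extends to any two crossing Lagrangians. Let w ∈ F₂ = ⟨x,y⟩ be conjugate to a cyclically alternating word in powers of x and y, with all exponents at least τ in absolute value. In ℝ∗ℝ it is conjugate to an alternating word g that begins and ends with powers of x and has exponents at least τ/2 in absolute value. Apply Proposition 4 to [y^τ,g], and use ‖[h,g]‖ ≤ 2‖g‖. This gives ‖Φ(w)‖ ≥ πδ²τ/384 in the cone, with δ independent of w.

## 5. Proof of Theorem B

Write ℝ⁶ = ℂ³ with coordinates q+ip and form dp∧dq. A *linear torus* is the image in 𝕋⁶ of an affine subspace o+V, where V is a rational Lagrangian subspace. It is admissible for the flat metric. We use the Weinstein coordinates o+y+iη, with y, η ∈ V.

To realize arbitrary graphs, we use tori that meet along circles. These do not cross, so we need a substitute for Proposition 4.

### Realizing a graph

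**Lemma 6.** For every finite graph there are linear tori L_a ⊂ 𝕋⁶, indexed by its vertices and with directions V_a, such that:

1. for a ≠ a′, the tori L_a and L_{a′} meet exactly when a and a′ are adjacent;
2. the directions of any three distinct tori have zero intersection;
3. every V_a is transverse to V_\* = (1+i)ℝ³.

*Proof.* Order each non-adjacent pair e = (a,a′) in one way, and assign distinct primes p_e to these pairs. Let **e**₁, **e**₂, **e**₃ be the standard basis. By the Chinese remainder theorem, choose vectors d_c ∈ ℤ³ such that for each e = (a,a′),

$$d_a\equiv \mathbf e_1,\qquad d_{a'}\equiv \mathbf e_2,\qquad d_c\equiv \mathbf e_3\ \ (c\ne a,a')\pmod{p_e}.$$

A coset of a full-rank lattice is not contained in finitely many planes. So we may also arrange that any three or fewer of the d_c are linearly independent.

Let o_c be the sum of **e**₃/p_e over the pairs e whose second entry is c. Let ℓ_c ⊂ ℝ³/ℤ³ be the image of o_c+ℝd_c. Then ℓ_a meets ℓ_{a′} exactly when

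$$o_{a'}-o_a\in\mathbb Rd_a+\mathbb Rd_{a'}+\mathbb Z^3.\tag{7}$$

Suppose a and a′ are adjacent. For each term **e**₃/p_e of o_a, the pair e does not contain a′. So this term lies in d_{a′}/p_e+ℤ³. The same holds with a and a′ exchanged, and (7) follows.

Suppose instead that e = (a,a′) is a non-adjacent pair. The integer vector d_a×d_{a′} is congruent to **e**₃ mod p_e. Its scalar product with o_{a′}−o_a therefore has p_e in the denominator. Its scalar product with any element of the right side of (7) is an integer. So (7) fails.

Put V_c = ℝd_c+i·d_c^⊥, and let L_c be the image of o_c+V_c. It is the product of ℓ_c with a 2-torus through the origin, which gives property 1. Linear independence gives property 2. Property 3 holds because ℝd_c∩d_c^⊥ = 0. ∎

Let L_\* be the linear torus through the origin with direction V_\*.

### The estimate for linear tori

Consider the sequence (5) for linear tori L₁,…,L_m and L_\*. Assume that L_j meets L_{j+1} for j < m, and that L₁ and L_m have directions transverse to V_\*. Let V_j be the direction of L_j, and put W_j = V_j∩V_{j+1} for j mod r.

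Suppose that t_j = kτ_j, where the τ_j ≠ 0 are fixed and k is a positive real number. Define a quadratic form on ⊕W_j by

$$Q(\zeta)=\sum_{j=1}^r\frac{|\zeta_j-\zeta_{j-1}|^2}{2\tau_j},\qquad \zeta_j\in W_j .$$

**Proposition 7.** If Q is nondegenerate, then ‖[h,g]×id_N‖ ≥ cδ²k for all sufficiently large k. The constant c > 0 depends only on the V_j and the τ_j.

*Proof.* Choose lifts P_j = o_j+V_j satisfying (6), with consecutive lifts intersecting. Then o_j−o_{j+1} ∈ V_j+V_{j+1}. This stays true for each of the b+1 choices in Lemma 3. In (3), the momenta are

$$\eta_j=\frac{y_j'-y_j}{k\tau_j}-\xi_j,\qquad \eta_j'=\frac{y_j'-y_j}{k\tau_j}+\xi_j',$$

and the equations of D are

$$o_j+y_j'+i\eta_j'=o_{j+1}+y_{j+1}+i\eta_{j+1}.\tag{8}$$

Assume (4), and consider a solution of (8) in the domain of ι. Below, O(1) denotes a bound independent of k, R and ρ.

The momenta have norm at most δ, so y_j′−y_{j+1} = O(1). Since y_j′ ∈ V_j and y_{j+1} ∈ V_{j+1}, both are within O(1) of some ζ_j ∈ W_j.

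The space iW_j is orthogonal to V_j+V_{j+1}. Hence (8) implies that η_j′−η_{j+1} is orthogonal to W_j. Multiplying by k gives

$$\Big|\operatorname{pr}_{W_j}\Big(\frac{\zeta_j-\zeta_{j-1}}{\tau_j}-\frac{\zeta_{j+1}-\zeta_j}{\tau_{j+1}}\Big)\Big|\le 2k\rho+O(1).$$

The vector on the left is ∂Q/∂ζ_j. Since Q is nondegenerate,

$$|y|\le Ck\rho+O(1),\tag{9}$$

where C > 0 depends only on the V_j and the τ_j. Put

$$\varepsilon=\tfrac1{12}\min|\tau_j|,\qquad R=\varepsilon\delta k,\qquad \rho=\delta\min\{1/2,\ \varepsilon/(2C)\}.$$

Then (4) holds, and (9) gives |y| ≤ R/2+O(1). This proves (B2) for large k.

For ξ = 0, the equations (8) form an affine system of 6r equations in the 6r unknowns y. Replace every o_j by σo_j, with σ ∈ [0,1]. The argument above shows, uniformly in σ, that every solution with |y| ≤ 3R has |y| < R. At σ = 0 the system is homogeneous, so its linear part must be injective. The system therefore has a unique solution for each σ. By continuity in σ, this solution satisfies |y| < R.

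So ι({ξ=0}) meets D transversally in exactly one point, which gives (B3). Lemma 3 finishes the proof. ∎

**Lemma 8.** Suppose that L_j ≠ L_{j+1} and W_{j−1}∩W_j = 0 for all j mod r. Suppose also that τ_j = c_jλ_{L_j}, where the c_j are nonzero integers and the numbers λ_L attached to the distinct tori are algebraically independent. Then Q is nondegenerate.

*Proof.* Put μ_L = 1/λ_L. Then Q = Σ_L μ_L Q_L, where

$$Q_L=\sum_{j:\,L_j=L}\frac{|\zeta_j-\zeta_{j-1}|^2}{2c_j}.$$

In rational bases of the W_j, det Q is a polynomial in the μ_L with rational coefficients. It suffices to show that this polynomial is nonzero.

Say that L *touches* j if L = L_j or L = L_{j+1}. We prove the following by induction on a set S of tori: if every index in a set I is touched by a member of S, then the restriction of Σ_{L∈S} μ_L Q_L to ⊕_{j∈I}W_j has nonzero determinant polynomial. The case of empty S is trivial.

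Pick L ∈ S, and let I′ ⊂ I be the set of indices that L touches. The summands of Q_L involve disjoint sets of variables, because consecutive tori differ. Each summand is definite in its variables, because W_{j−1}∩W_j = 0. So the restriction of Q_L involves only the variables indexed by I′, and is nondegenerate in them.

Let q = Σ_{j∈I′} dim W_j. The coefficient of μ_L^q in the determinant is the determinant of Q_L on these variables, times the determinant for the pair (S∖{L}, I∖I′). It is nonzero by induction. ∎

### Finite graphs

Let G be finite. Form the doubled graph with vertices (v,0) and (v,1), where (u,i) and (v,i′) are adjacent exactly when u and v are. Apply Lemma 6 to it. Choose algebraically independent positive numbers λ_a and λ_\*.

For small δ, choose functions H_a: 𝕋⁶ → [0,1] supported in Weinstein neighbourhoods of the L_a, such that H_a = λ_a|η|²/2 for |η| ≤ δ, and such that disjoint tori give disjoint supports. Sending x_v to the time-k map of H_{(v,0)}+H_{(v,1)} defines a homomorphism Φ_k: A(G) → Ham(𝕋⁶).

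Let w ≠ 1. By Lemma 5(a), w is a chain, with vertices v₁,…,v_m and nonzero integer exponents c₁,…,c_m. Put a_j = (v_j,i_j), where the sequence i_j is 0,0,1,1,0,0,1,1,…. Then any three consecutive a_j are distinct, and consecutive tori L_{a_j} meet. The image of the j-th block is a kc_jλ_{a_j}-twist along L_{a_j}.

Let h be any kλ_\*-twist along L_\*. By Lemma 6, the sequence (5) satisfies the hypotheses of Lemma 8. Proposition 7 gives

$$2\|\Phi_k(w)\times\mathrm{id}_N\|\ge\|[h,\Phi_k(w)]\times\mathrm{id}_N\|\ge c(w)\,\delta^2k\tag{10}$$

for all large k, with c(w) > 0. This proves Theorem B for finite graphs.

### Countable graphs

The bound (10) survives shrinking the supports. Indeed, replace every H_a(y,η) by H_a(y,η/α), where 0 < α ≤ 1. Proposition 7 then applies with αδ in place of δ and k/α² in place of k, and the product δ²k is unchanged. Only the threshold for k may change.

Exhaust a countable graph G by finite induced subgraphs G₁ ⊂ G₂ ⊂ ⋯, and carry out the construction above for each G_ν. Translate the configurations in the q-direction so that tori from different configurations are disjoint. This is possible because each difference ℓ−ℓ′ of closed geodesics has measure zero in ℝ³/ℤ³.

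For each l, shrink the supports in the first l configurations until different configurations have disjoint supports. Let H_v^l be the sum of all the shrunken functions belonging to v in these l configurations. It takes values in [0,1], and distinct non-adjacent vertices give disjoint supports. Sending x_v to the time-k map of H_v^l defines a homomorphism Ψ_{l,k}: A(G) → Ham(𝕋⁶) with ‖Ψ_{l,k}(x_v)‖ ≤ k.

Given w ≠ 1, write it as a chain, and choose ν(w) so that G_{ν(w)} contains v₁,…,v_m. Apply the proof of (10) to the tori of that configuration. It gives c′(w) > 0, independent of l, such that

$$\|\Psi_{l,k}(w)\times\mathrm{id}_N\|\ge c'(w)\,k\qquad\text{whenever } l\ge\nu(w)\text{ and }k\ge k_0(l,w).$$

Enumerate the nontrivial elements as w₁, w₂, …. Choose integers K₁ < K₂ < ⋯ with K_l ≥ k₀(l,w_i) for all i ≤ l such that ν(w_i) ≤ l. For k ≥ K₁, let l(k) be the largest l with K_l ≤ k. Then

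$$w\mapsto\big[(\Psi_{l(k),k}(w)\times\mathrm{id}_N)_k\big]$$

is a homomorphism A(G) → Cone(𝕋⁶×N). Since l(k) → ∞, the image of each w ≠ 1 has norm at least c′(w). This proves Theorem B. ∎

## References

1. D. Alvarez-Gavela, V. Kaminker, A. Kislev, K. Kliakhandler, A. Pavlichenko, L. Rigolli, D. Rosen, O. Shabtai, B. Stevenson, J. Zhang, *Embeddings of free groups into asymptotic cones of Hamiltonian diffeomorphisms*, arXiv:1602.05842.
2. A. Chor, *Eggbeater dynamics on symplectic surfaces of genus 2 and 3*, arXiv:2012.08930.
3. Z. W. Wang, *Complexity of Hofer's geometry in higher dimensional manifolds*, arXiv:2512.10503.
4. L. Polterovich, E. Shelukhin, *The space of equators has infinite Hofer's diameter*, arXiv:2610.31940.
5. P. Py, *Quelques plats pour la métrique de Hofer*, J. Reine Angew. Math. 620 (2008).
6. M. Usher, *Hofer's metrics and boundary depth*, Ann. Sci. Éc. Norm. Supér. 46 (2013); arXiv:1107.4599.
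7. M. Khanevsky, *Hamiltonian commutators with large Hofer norm*, J. Symplectic Geom. 14 (2016).
8. M. Khanevsky, *Hofer's distance between eggbeaters and autonomous Hamiltonian diffeomorphisms on surfaces*, arXiv:2205.15806.
9. I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).
10. L. Polterovich, E. Shelukhin, *Autonomous Hamiltonian flows, Hofer's geometry and persistence modules*, Selecta Math. 22 (2016).
11. K. Wehrheim, C. Woodward, *Quilted Floer cohomology*, Geom. Topol. 14 (2010).
12. J.-F. Barraud, O. Cornea, *Lagrangian intersections and the Serre spectral sequence*, Ann. of Math. 166 (2007).
13. T. Koberda, *Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups*, Geom. Funct. Anal. 22 (2012).
14. M. Kapovich, *RAAGs in Ham*, Geom. Funct. Anal. 22 (2012).
15. A. Floer, *Morse theory for Lagrangian intersections*, J. Differential Geom. 28 (1988).
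16. A. Floer, H. Hofer, *Coherent orientations for periodic orbit problems in symplectic geometry*, Math. Z. 212 (1993).
17. A. Floer, H. Hofer, D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).
18. M. Usher, J. Zhang, *Persistent homology and Floer–Novikov theory*, Geom. Topol. 20 (2016).
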